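\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\title{Finitely generated perfect groups which are residually central}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group $G$ is \emph{residually central} if $x\notin[x,G]$ for all $x\neq 1$.
It is \emph{residually commutable} if any two elements, not both trivial,
generate a non-trivial abelian subgroup in some quotient of $G$.

These conditions were introduced in the late 1960s as weak forms of nilpotence
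and solubility. Phillips and Roseblade showed that the first does not force the
existence of a central series. We settle the soluble counterpart: neither
condition forces the existence of a series with abelian factors. In fact there
is an infinite finitely generated residually central group with no proper
subgroup of finite index. This strengthens, and uses, the solution of Wiegold's
problem by Chen and Lodha. By an independent argument we find, for each
$k\geq 2$, a perfect Fuchsian group on $k+1$ generators in which any $k$
elements, not all trivial, generate a non-trivial abelian subgroup of some
finite quotient.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A basic problem on generalized soluble and nilpotent groups is to decide when
the existence of a series can be read off from commutator conditions on a few
elements at a time. Recall that a group is a \emph{$Z$-group} if it has a
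central series, an \emph{$SI$-group} if it has a series of normal subgroups
with abelian factors, and an \emph{$SN$-group} if it has some series with
abelian factors. The series may have any order type, and each class is
contained in the next; see \cite{Rob72}. We write $x^g=g^{-1}xg$ and
$[x,g]=x^{-1}x^g$. The elements $[x,g]$ with $g\in G$ generate a normal
subgroup $[x,G]$.

Every $Z$-group $G$ is \emph{residually central}, that is,
\begin{equation}\label{rc}
x\notin [x,G]\qquad\text{for all } 1\neq x\in G .
\end{equation}
Every $SI$-group is \emph{residually commutable}: if $a$ and $b$ are not both
trivial, then some normal subgroup contains $[a,b]$ but not both of $a$ and
$b$. The two conditions go back to Durbin \cite{Dur68} and Ayoub \cite{Ayo69};
see also \cite{Arr76,Kon77,Rob72}. For finite groups they amount to nilpotence
and solubility, and they remain strong under the minimal condition on normal
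subgroups \cite{Ayo69}. One is led to ask whether they characterize $Z$-groups
and $SI$-groups.

Phillips and Roseblade \cite{PR78} answered the first half of this question by
constructing a residually central group which is not a $Z$-group. Their group
is soluble, so it has no bearing on the second half. As far as we know, it has
remained open whether every residually commutable group, or even every
residually central group, is an $SI$-group. We answer this in the negative in
Corollary~3, also with $SN$ in place of $SI$.

For this we need finitely generated perfect groups, and here one meets a well
known obstacle. If a perfect group $G$ is the normal closure of $x$, then
$[x,G]=G$. So a non-trivial finitely generated perfect group satisfying
(\ref{rc}) is not the normal closure of one element. Whether any finitely
generated perfect group has this last property was Wiegold's problem of 1976
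\cite[Problem~5.52]{Kou}. Chen and Lodha \cite{CL25} solved it by means of free
products of finitely generated perfect left-orderable groups. However, such a
free product satisfies (\ref{rc}) only if its factors already do. We get out of
this circle by passing to a fibre product of two free products.

\bigskip\noindent
{\bf Main Theorem} {\it Every finitely generated perfect group $K$, possibly
trivial, is an epimorphic image of an infinite finitely generated group $G$
such that:
\begin{itemize}
\item[{\rm (a)}] Every element $x\neq 1$ of $G$ has infinite order modulo
$[x,G]$. In particular $G$ is residually central.
\item[{\rm (b)}] $G$ is perfect.
\item[{\rm (c)}] If $K$ has no proper subgroup of finite index, then neither
has $G$.
\item[{\rm (d)}] $G$ is left-orderable and acts freely on a product of two
trees.
\end{itemize}}

The proof relies on the spectral gap theorem of \cite{CL25}, which is stated in
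Appendix~A. We do not know whether a non-trivial finitely presented perfect
group can be residually central. For residual commutability we do have finitely
presented examples, and they satisfy a much stronger condition.

\bigskip\noindent
{\bf Definition~1} Let $k\geq 2$. A group $G$ is \emph{$k$-residually
commutable} if any $k$ elements of $G$, not all trivial, generate a non-trivial
abelian subgroup in some quotient of $G$.

\bigskip
The case $k=2$ is residual commutability, and an $SI$-group has the property
for all $k$. The next theorem does not depend on \cite{CL25}.

\bigskip\noindent
{\bf Theorem~2} {\it Let $k\geq 2$ and let $p_1,\dots,p_{k+1}$ be distinct
primes with $\sum_j 1/p_j<1$. For every sufficiently large prime $p$, the
Fuchsian group
$$
\Delta=\langle x_1,\dots,x_{k+1} :
x_1^{p_1}=\dots=x_{k+1}^{p_{k+1}}=(x_1\cdots x_{k+1})^p=1\rangle
$$
is perfect and $k$-residually commutable. The quotients required in
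Definition~1 can be taken finite.}

\bigskip
The number of generators is best possible: applying Definition~1 to a
generating set, we see that a non-trivial $k$-residually commutable group on
$k$ generators is never perfect.

Recall that a group is \emph{locally graded} if each of its non-trivial
finitely generated subgroups has a proper subgroup of finite index. We obtain
the following answers to the question above.

\medskip\noindent
{\bf Corollary~3} {\it There is a finitely generated group which is residually
central and residually commutable, but is not locally graded and is not an
$SN$-group. In particular it is not an $SI$-group.}

\medskip\noindent
{\bf Corollary~4} {\it For every $k\geq 2$ there is a finitely presented linear
group which is $k$-residually commutable but is not an $SN$-group.}


\section{Deduction of the corollaries}

We need two familiar observations. First, a residually central group $G$ is
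residually commutable. Let $a,b\in G$, not both trivial, and let $N$ be the
normal closure of $c=[a,b]$. If $c=1$, then $N=1$ is as required. If $c\neq 1$,
then $a\notin N$, since otherwise $c\in[N,G]=[c,G]$.

Secondly, a non-trivial finitely generated $SN$-group is not perfect. The union
of the proper terms of a series with abelian factors is a proper subgroup, by
finite generation. So the series has a top factor, and this is a non-trivial
abelian quotient.

Corollary~3 now follows from the Main Theorem with $K=1$. Corollary~4 follows
from Theorem~2, because $\Delta$ is a non-trivial subgroup of the linear group
$PSL_2(\R)$.


\section{Outline of the proofs}

Call an element of a free product \emph{elliptic} if it is conjugate into one
of the given factors, and \emph{hyperbolic} otherwise. The identity counts as
elliptic. In Section~\ref{prelim} we deduce from \cite{CL25} that hyperbolic
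elements have property (a) when the factors are left-orderable. We must
therefore get rid of the elliptic elements. This cannot be done inside one free
product, where a subgroup without non-trivial elliptic elements is free.

So we use two. If $A$ is finitely generated and perfect, then $A\times A$ is
generated by its two direct factors, and also by finitely many conjugates of
the diagonal. This makes $A\times A$ a quotient of two free products $\Gamma_1$
and $\Gamma_2$ of copies of $A$. No non-trivial element of the diagonal is
conjugate into a direct factor. Hence every non-trivial element of the fibre
product has a hyperbolic coordinate. In Section~\ref{fibre} we carry this out
and find a finitely generated perfect subgroup of the fibre product. The Main
Theorem follows in Section~\ref{main}.

For Theorem~2 we consider a family of representations of $\Delta$ in $SO(3)$,
parametrized up to conjugacy by $\C P^{k-1}$. A Stiefel--Whitney class forces
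any $k$ elements to commute in some member of the family (Section~\ref{quat}).
They may all become trivial there. In that case we pass to an infinitesimal
neighbourhood of this representation (Section~\ref{fuchs}).


\section{Preliminaries on left-orderable groups and free products}
\label{prelim}

The class of left-orderable groups contains the free groups and is closed under
subgroups and extensions. It is also closed under finite free products, since
the kernel of $A*B\to A\times B$ is free. We shall use Higman's group
$$
T=\langle a_0,a_1,a_2,a_3 : a_i^{-1}a_{i+1}a_i=a_{i+1}^2\ \ (i \bmod 4)\rangle .
$$
It is perfect, it has no proper subgroup of finite index, and $a_0,a_2$
generate a free group of rank two \cite{Hig51}. Rivas and Triestino
\cite{RT19} proved that $T$ is left-orderable.

\begin{lemma}\label{cover}
Let $K$ be a finitely generated group. There are an infinite finitely generated
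left-orderable group $A$ and an epimorphism $A\to K$ through which every
homomorphism from $A$ to a finite or an abelian group factors.
\end{lemma}
\begin{proof}
Write $K=F/N$ with $F$ free of finite rank, and choose an embedding
$\iota:F\to T$. Let $A=F*_N T$, where $N$ is identified with $\iota(N)$. This
group is infinite and finitely generated. The maps $\iota$ and ${\rm id}_T$
define a homomorphism $A\to T$ which is injective on both factors. Its kernel
acts freely on the Bass--Serre tree and so is free \cite{Ser80}. Hence $A$ is
left-orderable.

The quotient of $A$ by the normal closure of $T$ is $F/N=K$. Any homomorphism
from $A$ to a finite or an abelian group is trivial on $T$, and therefore
factors through this quotient.
\end{proof}

The next lemma is a weak form of Lyndon's Identity Theorem. For locally
indicable factors see Howie \cite{How84}. For left-orderable factors it follows
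from Theorem~\ref{gap} by the minimality argument which Chen and Lodha use for
their Freiheitssatz. More on one-relator products of left-orderable groups can
be found in \cite{GMW26}.

\begin{lemma}\label{sum}
Let $A$ and $B$ be countable left-orderable groups and let $w\in A*B$ be
hyperbolic. If
\begin{equation}\label{relation}
(w^{n_1})^{g_1}\cdots (w^{n_r})^{g_r}=1
\end{equation}
with $g_i\in A*B$ and integers $n_i$, then $n_1+\dots+n_r=0$.
\end{lemma}
\begin{proof}
Otherwise choose a relation (\ref{relation}) with non-zero exponent sum and
with $r$ minimal. Then all $n_i\neq 0$, and $r\geq 2$ because $w$ has infinite
order.

Let $X$ be a $K(A*B,1)$ and let $S$ be an oriented sphere with $r$ holes. A
relation (\ref{relation}) with given exponents exists if and only if there is a
map $S\to X$ whose boundary components represent the conjugacy classes of
$w^{n_1},\dots,w^{n_r}$. Take such a map. Since
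$$
-\chi(S)=r-2<|n_1|+\dots+|n_r|,
$$
Theorem~\ref{gap} shows that it is boundary-compressible. Remove from $S$ the
pair of pants given by the definition of this term. What remains is a sphere
with $r-1$ holes, in which two boundary components representing $w^{n_i}$ and
$w^{n_j}$ have been replaced by one representing $w^{n_i+n_j}$. This gives a
shorter relation with the same exponent sum, a contradiction.
\end{proof}

\begin{proposition}\label{hyperbolic}
Let $\Gamma=A_0*\dots*A_d$ be a free product of countable left-orderable
groups. Then every hyperbolic $w\in\Gamma$ has infinite order modulo
$[w,\Gamma]$.
\end{proposition}
\begin{proof}
For $I\subseteq\{0,\dots,d\}$ let $\Gamma_I$ be generated by the $A_i$ with
$i\in I$. Choose $I$ minimal such that $w$ is conjugate into $\Gamma_I$. Then
$|I|\geq 2$, and we may assume that $w\in\Gamma_I$. Fix $i\in I$. By
minimality, $w$ is hyperbolic for the decomposition
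$\Gamma_I=A_i*\Gamma_{I\setminus\{i\}}$, whose two factors are left-orderable.

Suppose that $w^n\in[w,\Gamma]$. Applying the natural retraction
$\Gamma\to\Gamma_I$ we get $w^n\in[w,\Gamma_I]$. Thus $w^n$ is a product of
elements $(w^{-1}w^g)^{\pm1}$ with $g\in\Gamma_I$. This yields a relation
(\ref{relation}) with exponent sum $n$, so $n=0$ by Lemma~\ref{sum}.
\end{proof}


\section{A fibre product of two free products}
\label{fibre}

In this section $A$ is a perfect group with generators $s_1,\dots,s_d$, and
$s_0=1$. Let
$$
\Gamma_1=A*A,\qquad \Gamma_2=A_0*A_1*\dots*A_d,
$$
where each $A_i$ is a copy of $A$. Let $\pi_1:\Gamma_1\to A\times A$ be the
natural epimorphism. Define $\pi_2:\Gamma_2\to A\times A$ by sending the copy
of $a$ in $A_i$ to $(a,a^{s_i})$. We put
\begin{equation}\label{P}
P=\{(g_1,g_2)\in\Gamma_1\times\Gamma_2 : \pi_1(g_1)=\pi_2(g_2)\}.
\end{equation}

We regard $\Gamma_1$ and $\Gamma_2$ as subgroups of $\Gamma_1\times\Gamma_2$. A
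subgroup $H$ of this product is \emph{subdirect} if it projects onto both
factors. In that case $H\cap\Gamma_i$ is normal in $\Gamma_i$.

\begin{lemma}\label{onto}
$P$ is subdirect.
\end{lemma}
\begin{proof}
It suffices to show that $\pi_2$ is surjective. Its image contains the
diagonal, and so meets $1\times A$ in a subgroup $1\times L$ with $L$ normal in
$A$. Since
$$
(a,a)^{-1}(a,a^{s_i})=(1,[a,s_i]),
$$
every $s_i$ is central modulo $L$. Hence $A/L$ is abelian and $L=A$. The
diagonal and $1\times A$ generate $A\times A$.
\end{proof}

\begin{lemma}\label{free}
If $(g_1,g_2)\in P$ and both $g_1$ and $g_2$ are elliptic, then $g_1=g_2=1$.
\end{lemma}
\begin{proof}
As $g_1$ is elliptic, one coordinate of $\pi_1(g_1)$ is trivial. The element
$g_2$ is conjugate to the copy of some $a\in A$ in some $A_i$, so both
coordinates of $\pi_2(g_2)$ are conjugate to $a$. Hence $a=1$ and $g_2=1$. Now
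$\pi_1(g_1)=1$. But $\pi_1$ is injective on every conjugate of a factor of
$\Gamma_1$, so $g_1=1$.
\end{proof}

The group $P$ itself need not be finitely generated or perfect. The following
lemma takes care of both points. For the derived series of subdirect products
of perfect groups in general, see Kearnes, Mayr and Ru\v{s}kuc \cite{KMR18}.

\begin{lemma}\label{perfect}
$P$ has a subgroup $G$ which is finitely generated, perfect and subdirect.
\end{lemma}
\begin{proof}
The groups $\Gamma_1$ and $\Gamma_2$ are finitely generated and perfect. By
Lemma~\ref{onto} there is a finite set $U\subseteq P$ such that
$H=\langle U\rangle$ is subdirect. Then $[H,H]$ is subdirect as well. Choose a
finite set $Y\subseteq[H,H]$ such that $\langle Y\rangle$ is subdirect. Each
$u\in U$ can be written as
$$
u=y_un_u\qquad\text{with } y_u\in\langle Y\rangle,\quad n_u\in H\cap\Gamma_1 .
$$
Let $G$ be generated by $Y$ and the commutators $[n_u,y]$ for $u\in U$ and
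$y\in Y$. Then $G$ is finitely generated and subdirect, and $G\leq[H,H]$.

Let $L$ be the normal closure of $\{n_u:u\in U\}$ in $\Gamma_1$, and put
$M=[L,\Gamma_1]$. The commutators $[n_u,y]$ lie in the normal subgroup
$G\cap\Gamma_1$ of $\Gamma_1$, and the first coordinates of the elements of $Y$
generate $\Gamma_1$. So each $n_u$ is central in $\Gamma_1$ modulo
$G\cap\Gamma_1$. It follows that $M\leq G$.

The subgroup $M$ is normal in $\Gamma_1\times\Gamma_2$, and the $n_u$ are
central in this product modulo $M$. Since $H$ is generated by $G$ and the
$n_u$, we have $[H,H]\leq[G,G]M$. On the other hand, the three subgroups lemma
gives
$$
M=[L,[\Gamma_1,\Gamma_1]]\leq[[L,\Gamma_1],\Gamma_1]=[M,\Gamma_1]=[M,G]\leq[G,G].
$$
Therefore $G\leq[H,H]\leq[G,G]$.
\end{proof}


\section{Proof of the Main Theorem}
\label{main}

Let $K$ be finitely generated and perfect, and let $A\to K$ be given by
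Lemma~\ref{cover}. Every abelian quotient of $A$ is a quotient of $K$, so $A$
is perfect. Form $P$ as in (\ref{P}) and let $G\leq P$ be given by
Lemma~\ref{perfect}. There are epimorphisms $G\to\Gamma_1\to A\to K$. In
particular $G$ is infinite. We check the four properties.

\medskip\noindent
{\bf Property (a):} Let $1\neq x=(g_1,g_2)\in G$ and suppose that
$x^n\in[x,G]$. By Lemma~\ref{free} some $g_i$ is hyperbolic. Projecting to
$\Gamma_i$ we obtain $g_i^n\in[g_i,\Gamma_i]$. Hence $n=0$ by
Proposition~\ref{hyperbolic}.

\medskip\noindent
{\bf Property (b):} This is part of Lemma~\ref{perfect}.

\medskip\noindent
{\bf Property (c):} Suppose that $G$ has a proper subgroup of finite index.
Then there is an epimorphism $\varphi$ from $G$ onto a finite simple group $S$,
which is non-abelian by (b). The normal subgroups $\varphi(G\cap\Gamma_1)$ and
$\varphi(G\cap\Gamma_2)$ of $S$ commute, so one of them is trivial. Thus $S$ is
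a quotient of $\Gamma_2$ or of $\Gamma_1$. Both are generated by copies of $A$,
so there is a non-trivial homomorphism $A\to S$. It factors through $K$ by
Lemma~\ref{cover}. Hence $K$ has a proper subgroup of finite index.

\medskip\noindent
{\bf Property (d):} The group $\Gamma_1\times\Gamma_2$ is left-orderable, and
so is $G$. An element of $\Gamma_i$ which fixes a point of the Bass--Serre tree
is elliptic. By Lemma~\ref{free}, $G$ acts freely on the product of the two
trees. \qed


\section{Commuting quaternions}
\label{quat}

In this section and the next we fix $k\geq 2$ and positive real numbers
$\theta_1,\dots,\theta_{k+1}$ whose sum $\Theta$ is less than $\pi$. We
identify the group of unit quaternions with $SU(2)$, so that $\tr q=2\re q$.

Equivariant topology was used to solve equations in unit quaternions by Howie
\cite{How02}, and characteristic classes by Fr{\o}yshov \cite{Fro13}. The
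appearance of $\C P^{k-1}$ below is the spherical version of a known
description of polygons with one long side; see \cite{HK98}.

\begin{proposition}\label{commute}
There is a non-empty open interval $J\subset(-1,1)$, depending only on the
$\theta_j$, with the following property. Let $c\in J$ and let $v_1,\dots,v_k$
be group words in $k+1$ variables. Then there is
$q=(q_1,\dots,q_{k+1})\in SU(2)^{k+1}$ such that
$$
\re q_j=\cos\theta_j\quad(1\leq j\leq k+1),\qquad \re(q_1\cdots q_{k+1})=c,
$$
and $v_1(q),\dots,v_k(q)$ commute pairwise.
\end{proposition}
\begin{proof}
Let $S^2$ be the unit sphere in the space $\im\HH$ of pure quaternions, and let
$M=(S^2)^k$. For $u=(u_1,\dots,u_k)\in M$ put $u_{k+1}={\bf i}$ and
$$
q_j(u)=\cos\theta_j+u_j\sin\theta_j,\qquad
f(u)=\re\bigl(q_1(u)\cdots q_{k+1}(u)\bigr).
$$
Let $\TT$ be the circle group of rotations of $\im\HH$ about the axis
$\R{\bf i}$. It acts on $\HH$ by algebra automorphisms and diagonally on $M$ by
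isometries. The maps $q_j$ are equivariant and $f$ is invariant.

\medskip\noindent
{\it Step 1: the minimum of $f$.} In the round sphere $SU(2)$, the arcs
$$
t\longmapsto q_1(u)\cdots q_{j-1}(u)\exp(tu_j)\qquad(0\leq t\leq\theta_j)
$$
form a broken geodesic of length $\Theta<\pi$ from $1$ to
$q_1(u)\cdots q_{k+1}(u)$. The number $f(u)$ is the cosine of the distance
between these end points. So $f(u)\geq\cos\Theta$, with equality only if the
path has no corner, that is, if all $u_j$ are equal. Hence $f$ takes its
minimum $\cos\Theta$ exactly at $o=({\bf i},\dots,{\bf i})$.

\medskip\noindent
{\it Step 2: a sphere mapping to the level set.} The critical values of the
polynomial function $f$ form a semi-algebraic set of measure zero, hence a
finite set. Choose $c_1\in(\cos\Theta,1)$ such that $(\cos\Theta,c_1]$ contains
no critical value. The tangent space of $M$ at $o$ is $\C^k$, with $\TT$ acting
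by scalar multiplication. Let $\Sigma\subset M$ be the image under the
exponential map of a sphere about $0$ in $\C^k$, so small that it is embedded,
misses $o$ and lies in $\{f<c_1\}$. Put
$$
J=(\cos\Theta,\ \min\nolimits_\Sigma f).
$$
This interval is non-empty by Step~1. Let $c\in J$. The invariant vector field
$-\nabla f/|\nabla f|^2$ is defined near the compact set $f^{-1}([c,c_1])$.
Following it from $u\in\Sigma$ for time $f(u)-c$, we obtain a continuous
$\TT$-equivariant map $h:\Sigma\to f^{-1}(c)$.

\medskip\noindent
{\it Step 3: a characteristic class.} The circle $\TT$ acts freely on $\Sigma$
with quotient $\C P^{k-1}$. Consider the real vector bundle
$E=\Sigma\times_\TT\im\HH$ over this quotient. It is the sum of a trivial real
line bundle and the real plane bundle underlying the Hopf bundle. Its total
Stiefel--Whitney class is therefore $1+x$, where
$H^*(\C P^{k-1};\F_2)=\F_2[x]/(x^k)$ and $\deg x=2$. Each equivariant map
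$u\mapsto\im v_i(q(h(u)))$ defines a section $\sigma_i$ of $E$.

Let ${\mathbb P}(E)$ be the bundle of real lines in $E$, let $\ell$ be its
tautological line bundle, and put $t=w_1(\ell)$. By the projective bundle
theorem \cite[Chapter~17]{Hus94}, $H^*({\mathbb P}(E);\F_2)$ is free over
$\F_2[x]/(x^k)$ with basis $1,t,t^2$. Let $W$ be the quotient of the pull-back
of $E$ by $\ell$, and put $e=w_2(W)$. From
$$
(1+t)(1+w_1(W)+e)=1+x
$$
we get $w_1(W)=t$, $e=x+t^2$ and $te=0$. Hence $e^2=xe$, and
$$
e^k=x^{k-1}e=x^{k-1}t^2\neq 0 .
$$
This is the top Stiefel--Whitney class of $W^{\oplus k}$, so every section of
$W^{\oplus k}$ has a zero. Apply this to the section induced by
$(\sigma_1,\dots,\sigma_k)$. We find $u\in\Sigma$ such that, for $q=q(h(u))$,
all the vectors $\im v_i(q)$ lie on one line through the origin. The
quaternions $v_i(q)$ then commute.
\end{proof}


\section{Proof of Theorem 2}
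\label{fuchs}

\subsection{An irreducible variety}

Put $a_j=2\cos\theta_j$ and $C_j=\{X\in SL_2(\C):\tr X=a_j\}$. Since
$a_j\neq\pm2$, this is a conjugacy class. It is a smooth irreducible quadric
surface in the affine $3$-space of matrices of trace $a_j$, and it spans that
space. Consequently the function $X\mapsto\tr(YX)$ is non-constant on $C_j$
whenever $Y$ is not a scalar matrix. For $b\in\C$ let
$$
V_b=\{(X_1,\dots,X_{k+1})\in C_1\times\dots\times C_{k+1}:
\tr(X_1\cdots X_{k+1})=b\}.
$$

\begin{lemma}\label{irreducible}
If $b\neq\pm a_{k+1}$, then $V_b$ is irreducible.
\end{lemma}
\begin{proof}
Project $V_b$ to the irreducible variety $B=C_1\times\dots\times C_k$, which
has dimension $2k$. The fibre over a point with $X_1\cdots X_k=Y$ is
$$
\{X\in C_{k+1}:\tr(YX)=b\}.
$$
It is empty if $Y=\pm1$, and has dimension at most one otherwise. Since $V_b$
is cut out by one equation in $B\times C_{k+1}$, each of its components has
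dimension $2k+1$ and dominates $B$. Two distinct components would meet in
dimension at most $2k$, and the general fibre would then be reducible. So it is
enough to show that the general fibre is an irreducible curve.

The function $\tr Y$ is non-constant on $B$. To see this, take
$X_j={\rm diag}(e^{i\theta_j},e^{-i\theta_j})$ for $2\leq j\leq k$, whose
product is not scalar, and vary $X_1$. Thus for a general point of $B$ we may
assume, after conjugation, that $Y={\rm diag}(\lambda,\lambda^{-1})$ with
$\lambda$ outside any prescribed finite set. Write
$X=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$.
For $\lambda\neq\pm1$ the equations
$$
\alpha+\delta=a_{k+1},\qquad \lambda\alpha+\lambda^{-1}\delta=b
$$
determine $\alpha$ and $\delta$. The fibre is the curve
$\beta\gamma=\alpha\delta-1$, which is irreducible unless $\alpha\delta=1$. If
$\alpha\delta=1$, then $\alpha=e^{\pm i\theta_{k+1}}$ and $\lambda\alpha$ is a
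solution of $z+z^{-1}=b$. This excludes only finitely many $\lambda$.
\end{proof}

\subsection{A faithful representation over a domain}

Now take $\theta_j=\pi/p_j$, so that $\Theta<\pi$ by hypothesis. Let $J$ be
given by Proposition~\ref{commute}. Let $p$ be an odd prime, different from all
$p_j$, such that $4\pi/p$ is less than the length of $J$.

We have $1/p+\sum_j1/p_j<2\leq k$. By Poincar\'e's theorem
\cite[Section~10.4]{Bea83}, $\Delta$ embeds in $PSL_2(\R)$ as a cocompact
Fuchsian group in which $x_j$ is a rotation through $2\pi/p_j$. Lift $x_j$ to a
matrix $X_j^0\in SL_2(\R)$ of trace $a_j$. The product $X_1^0\cdots X_{k+1}^0$
has order $p$ modulo $\pm1$. So its eigenvalues are $\varepsilon\zeta^{\pm1}$,
where $\varepsilon=\pm1$ and $\zeta$ is a primitive $p$-th root of unity.

The points $\varepsilon\zeta^r$ with $1\leq r\leq p-1$ leave gaps of length at
most $4\pi/p$ on the unit circle. Hence $c=\re(\varepsilon\zeta^r)$ lies in $J$
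for some such $r$. As $p$ is prime to $2p_1\cdots p_{k+1}$, there is a field
automorphism $\tau$ of $\C$ which sends $\zeta$ to $\zeta^r$ and fixes all
$e^{i\theta_j}$. Then
$$
X^1=(\tau X_1^0,\dots,\tau X_{k+1}^0)\in V_{2c}.
$$
Moreover $2c\neq\pm a_{k+1}$, because the order of $\varepsilon\zeta^r$ is
divisible by $p$ while that of $\pm e^{i\theta_{k+1}}$ is not. By
Lemma~\ref{irreducible}, the ring $R$ of regular functions on $V_{2c}$ is a
Noetherian domain.

The coordinates on $V_{2c}$ give $k+1$ matrices in $SL_2(R)$. Let them act by
conjugation on the free $R$-module $M_2(R)$. At every point of $V_{2c}$ the
matrices $X_j^{p_j}$ and $(X_1\cdots X_{k+1})^p$ are scalar. So we obtain a
representation
$$
\rho:\Delta\longrightarrow GL_4(R).
$$
It is faithful. Indeed, if a word $v$ represents an element of the kernel, then
$v(X^1)=\pm1$. Hence $v(X^0)=\pm1$, and $v$ is trivial in $\Delta$.

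\subsection{The properties of $\Delta$}

{\bf $\Delta$ is perfect:} In the abelianization, the order of $x_j$ divides
both $p_j$ and $p\prod_{i\neq j}p_i$. These numbers are coprime.

\medskip\noindent
{\bf $\Delta$ is $k$-residually commutable:} Let $g_1,\dots,g_k\in\Delta$, not
all trivial, be represented by words $v_1,\dots,v_k$.
Proposition~\ref{commute} gives a point $q\in V_{2c}$ at which the $v_i(q)$
commute. Let $\m\subset R$ be the maximal ideal of $q$. By Krull's intersection
theorem $\bigcap_n\m^n=0$. Since $\rho$ is faithful, there is a largest
$n\geq0$ such that
$$
\rho(g_i)\equiv 1 \pmod{\m^n}\qquad\text{for all } i,
$$
where $\m^0=R$. Let $\bar\rho:\Delta\to GL_4(R/\m^{n+1})$ be the reduction of
$\rho$. Then some $\bar\rho(g_i)$ is non-trivial. If $n=0$, the $\bar\rho(g_i)$
commute by the choice of $q$. If $n\geq1$, they commute because
$(\rho(g_i)-1)(\rho(g_j)-1)$ has entries in $\m^{2n}\subseteq\m^{n+1}$.

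\medskip\noindent
{\bf The quotient can be taken finite:} The algebra $R/\m^{n+1}$ has finite
dimension over $\C$. So $\bar\rho(\Delta)$ is a finitely generated linear
group, and it is residually finite by Mal'cev's theorem. Pass to a finite
quotient in which a non-trivial $\bar\rho(g_i)$ survives. \qed


\appendix

\section{The spectral gap theorem of Chen and Lodha}

We state the result of \cite[Sections~2 and~3]{CL25} in the special case used
in Lemma~\ref{sum}. The general statement also allows disconnected surfaces and
boundary components representing elliptic elements.

Let $A$ and $B$ be groups, let $X$ be a $K(A*B,1)$, and let $w\in A*B$ be
hyperbolic. Let $S$ be a compact connected oriented surface with $r\geq1$
boundary components. Suppose we are given a map $S\to X$ under which these
components represent the conjugacy classes of $w^{n_1},\dots,w^{n_r}$, with all
$n_i\neq0$. The \emph{degree} of $S$ is
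$$
\deg S=|n_1|+\dots+|n_r|.
$$
The map is \emph{boundary-compressible} if $S$ contains an embedded pair of
pants $\Pi$ such that, for some positive integers $m$ and $n$:
\begin{enumerate}
\item Two boundary components of $\Pi$ are boundary components of $S$ and
represent $w^n$ and $w^{-m}$.
\item The third lies in the interior of $S$ and, with the orientation induced
from $\Pi$, represents $w^{m-n}$.
\end{enumerate}
With the orientation induced from the complement of $\Pi$, the third component
represents $w^{n-m}$.

\begin{theorem}[Chen and Lodha]\label{gap}
Suppose that $A$ and $B$ are left-orderable and that $S$ is not a disc. If the
map $S\to X$ is not boundary-compressible, then $-\chi(S)\geq\deg S$.
\end{theorem}


\end{document}
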